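# Geometric tails for join the shortest queue: a short proof by excursions from the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Sakuma and Miyazawa proved that the stationary distribution of the join-the-shortest-queue system with $k$ heterogeneous exponential servers and load $\rho<1$ decays exactly geometrically along the diagonal, with ratio $\rho^k$. We give a short elementary proof. The longest queue can grow only when all queues are equal, and this reduces the theorem to the convergence of one infinite product of positive numbers. The product converges because the mean busy period is finite. The same argument gives convergence in total variation, and hence exact asymptotics for the shortest queue, the longest queue, each individual queue and the total number of customers.

## 1. Introduction

Customers arrive in a Poisson process of rate $\lambda>0$ at $k$ parallel single-server queues. Each customer joins a shortest queue, with ties broken uniformly at random. Service times at queue $i$ are exponential with rate $\mu_i>0$. Put $\mu=\mu_1+\dots+\mu_k$ and assume that
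$$\rho=\lambda/\mu<1 .$$
The queue-length process is then positive recurrent (see [4]; a proof is also included in Section 4). Let $\pi$ be its stationary distribution, extended by zero outside $\mathbb Z_+^k$, and let $L=(L_1,\dots,L_k)$ have law $\pi$. Write $\mathbf 1=(1,\dots,1)$, $M=\min_i L_i$ and $Y=L-M\mathbf 1$.

**Theorem 1** (Kobayashi, Sakuma and Miyazawa [8, Theorem 2.1]). *For every $h\in\mathbb Z_+^k$ with $\min_i h_i=0$ there is a constant $c_h\in(0,\infty)$ such that*
$$\lim_{n\to\infty}\rho^{-kn}\,\mathbb P(M=n,\ Y=h)=c_h .$$

### Previous results

For $k=2$, Theorem 1 is due to Kingman [7] for identical servers and to Takahashi, Fujimoto and Makimoto [13] for heterogeneous servers. Foley and McDonald [4] and Li, Miyazawa and Zhao [9] treated two queues with additional dedicated arrivals. For general $k$, Puhalskii and Vladimirov [12] proved a large deviation principle.

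The only proof of Theorem 1 for general $k$ that I know of is the one in [8]. It applies a limit theorem for quasi-birth-and-death processes with infinitely many phases [9, 10], which rests on Markov renewal theory. The hypotheses of that theorem are checked in three stages:

- a Lyapunov argument for an exponentially twisted kernel;
- a second Lyapunov argument for an exponential moment of $\pi$;
- an iterative enlargement of the convergence domain of a moment generating function in $k+1$ variables, decomposed over $2(2^k-1)$ boundary faces.

For the marginal law of $M$, [8, Corollary 2.1] gives the logarithmic asymptotics $n^{-1}\log\mathbb P(M=n)\to\log\rho^k$. Further asymptotics for joint and marginal distributions are left there for future work. For identical servers and $\rho$ close enough to $1$, Jhunjhunwala, Hurtado-Lange and Maguluri [5] bound $\mathbb P(L_1+\dots+L_k>n)$ between explicit multiples of $\rho^n$ and $n\rho^n$.

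### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no matrix-geometric theory, renewal theorem, change of measure, generating function or exponential moment. Beyond the existence of $\pi$, it needs only the following textbook fact [11, Section 1.7].

**Cycle formula.** *Consider an irreducible positive recurrent discrete-time Markov chain with stationary law $\pi$, started at a state $a$. Let $T\ge1$ be its first return time to $a$. The expected number of visits to a state $b$ at times $0\le t<T$ is $\pi(b)/\pi(a)$. In particular, $\mathbb ET=1/\pi(a)$.*

With a few more lines, the proof gives a stronger result. Inequalities between vectors are coordinatewise, and $\min x$ and $\max x$ denote the smallest and largest coordinates of $x$. Put
$$\sigma(x)=x_1+\dots+x_k,\qquad S=\{0\}\cup\{x\in\mathbb Z^k:\max x>0\}.$$

**Theorem 2.** *There are a constant $c\in(0,\infty)$ and a summable function $g:S\to[0,\infty)$, strictly positive on $\mathbb Z_+^k$, such that*
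$$\lim_{n\to\infty}\ \sum_{x\in S}\bigl|\rho^{-kn}\pi(n\mathbf 1+x)-c\,g(x)\bigr|=0 .$$
*Moreover, each of the sequences*
$$\rho^{-kn}\,\mathbb P(M=n),\quad \rho^{-kn}\,\mathbb P(L_i=n),\quad \rho^{-kn}\,\mathbb P(\max L=n),\quad \rho^{-n}\,\mathbb P(\sigma(L)=n)$$
*converges to a finite positive limit.*

Our starting observation, that the longest queue grows only from the diagonal, is known. Adan, Wessels and Zijm [1] exploit it in a model with threshold jockeying, where the differences between queues are bounded. Dester, Fricker and Tibi [2] use it for two queues and point out its relation to the successive lumping of Katehakis and Smit [6]. Monotone coupling and level crossing, used in Steps 2 and 4 below, are also standard devices. The new point is that an excursion from $n\mathbf 1$ can be affected by an empty queue only if it lasts more than $n$ steps. A finite *mean* duration therefore makes the boundary effects summable in $n$.

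## 2. Proof of Theorem 1

Rescale time so that $\lambda+\mu=1$, and pass to the uniformized chain, which has the same stationary law $\pi$. Its steps are driven by i.i.d. events:

- With probability $\mu_i$, the event is a *service* at queue $i$. It removes one customer if that queue is nonempty.
- With probability $\lambda$, the event is an *arrival*. The customer carries a uniformly random ranking of the $k$ queues and joins the top-ranked shortest queue.

For $n\in\{0,1,2,\dots,\infty\}$, let $(X^n_t)_{t\ge0}$ be the same system *with its floor moved to $-n$*. That is, $X^n_0=0$, an arrival adds $1$ to the top-ranked smallest coordinate, and a service at $i$ replaces $x_i$ by $\max(x_i-1,-n)$. For finite $n$, the process $n\mathbf 1+X^n$ is the original chain started at $n\mathbf 1$. The chain $X^\infty$ has no floor. We drive all these chains by the same events, and define
$$\tau_n=\inf\{t\ge1: X^n_t\le0\},\qquad g_n(x)=\mathbb E\,\#\{0\le t<\tau_n: X^n_t=x\},\qquad g=g_\infty .$$

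Clearly $g_n(0)=1$. If $x\ge0$ and $b=\max x\ge1$, then $kb$ consecutive arrivals lead from $0$ to $b\mathbf 1$, and suitable services then lead down to $x$, all before time $\tau_n$. Hence
$$g_n(x)>0\qquad(x\in\mathbb Z_+^k,\ 0\le n\le\infty).\tag{1}$$
Since services lead from any state of $\mathbb Z_+^k$ to $0$, this also shows that the original chain is irreducible.

### Step 1. An exact formula

*For finite $n$ and $x\in S$,*
$$\pi(n\mathbf 1+x)=\pi(n\mathbf 1)\,g_n(x).\tag{2}$$

Let $T$ be the first return time of $X^n$ to $0$, so that $T\ge\tau_n$. By the cycle formula, $\pi(n\mathbf 1+x)/\pi(n\mathbf 1)$ is the expected number of visits of $X^n$ to $x$ during $[0,T)$.

In a state $y\le0$ with $y\ne0$, an arrival increases a negative coordinate, so the next state is again $\le0$. During $[\tau_n,T)$ the chain therefore stays in $\{y\le0,\ y\neq0\}$, which is the complement of $S$. All the visits counted thus occur before $\tau_n$, and (2) follows.

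### Step 2. Excursions have finite mean

*For every $n\le\infty$,*
$$\tau_n\le\tau_0\qquad\text{and}\qquad\mathbb E\tau_0=1/\pi(0)<\infty.\tag{3}$$

The time $\tau_0$ is the return time of the original chain to the empty state. It therefore suffices to show that $X^n_t\le X^0_t$ for all $t$. Suppose that the current states of these two chains satisfy $x\le y$.

A service clearly preserves the inequality. An arrival could break it only by joining, in $x$, a queue $i$ with $x_i=y_i$. In that case $y_i=\min x\le\min y$, so $i$ is also shortest in $y$. Moreover, every shortest queue $j$ of $y$ is shortest in $x$, because $x_j\le y_j=y_i=\min x$. Since $i$ is top-ranked among the shortest queues of $x$, it is top-ranked among those of $y$. So the arrival joins $i$ in both chains, and the inequality is preserved.

### Step 3. The effect of the floor is summable

*For every $x\in S$,*
$$\sum_{n=0}^\infty|g_n(x)-g(x)|<\infty.\tag{4}$$

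This is trivial for $x=0$, so let $\max x>0$. Put $p=\prod_i\mu_i^{x_i^+}>0$, where $a^+=\max(a,0)$. A fixed run of services, $x_i^+$ of them at queue $i$, has probability $p$ and leads from $x$ into $\{y\le0\}$ without revisiting $x$. So, whatever the floor, each visit to $x$ is the last one of the excursion with conditional probability at least $p$. At any time, the conditional expected number of remaining visits is therefore at most $1/p$.

The chains $X^n$ and $X^\infty$ agree up to and including time $n$, because it takes at least $n$ steps to reach the floor. Thus $\{\tau_n>n\}=\{\tau_\infty>n\}$, and visits at times $t\le n$ contribute equally to $g_n(x)$ and $g(x)$. Later visits contribute to each an amount between $0$ and $\mathbb P(\tau_\infty>n)/p$. Hence, by (3),
$$\sum_{n\ge0}|g_n(x)-g(x)|\le\frac1p\sum_{n\ge0}\mathbb P(\tau_\infty>n)=\frac{\mathbb E\tau_\infty}{p}<\infty .$$

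### Step 4. The decay rate

*We have*
$$g(\mathbf 1)=\rho^k.\tag{5}$$

Let $x\in S$, so that $x+\mathbf 1\in S$ too. By (2),
$$\pi(n\mathbf 1)\,g_n(x+\mathbf 1)=\pi\bigl((n+1)\mathbf 1+x\bigr)=\pi(n\mathbf 1)\,g_n(\mathbf 1)\,g_{n+1}(x).$$
Divide by $\pi(n\mathbf 1)$ and let $n\to\infty$, using (4). This gives $g(x+\mathbf 1)=g(\mathbf 1)g(x)$.

For $j\ge1$ put $s_j=\sum_{x\in\mathbb Z^k:\,\sigma(x)=j}g(x)$. Every $x$ with $\sigma(x)=1$ lies in $S$, and summing the last identity over these $x$ gives
$$s_{k+1}=g(\mathbf 1)\,s_1 .$$

On the other hand, $\sigma(X^\infty_t)$ moves up by $1$ with probability $\lambda$ and down by $1$ with probability $\mu$, independently of all earlier events. It starts at $0$ and is at most $0$ at time $\tau_\infty$. By that time it has therefore made as many steps from $j$ to $j+1$ as from $j+1$ to $j$, for each $j\ge1$. Taking expectations,
$$\lambda s_j=\mu s_{j+1}\qquad(j\ge1).\tag{6}$$
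So $s_{k+1}=\rho^ks_1$. Since $0<s_1\le\mathbb E\tau_\infty<\infty$ by (1) and (3), we obtain (5).

### Step 5. Conclusion

By (2) with $x=\mathbf 1$, and by (5),
$$\rho^{-kn}\pi(n\mathbf 1)=\pi(0)\prod_{m=0}^{n-1}\frac{g_m(\mathbf 1)}{g(\mathbf 1)} .$$
The factors are positive by (1), and their distances from $1$ are summable by (4). The right side therefore converges to a limit $c\in(0,\infty)$. Finally, by (2), (4) and (1),
$$\rho^{-kn}\,\mathbb P(M=n,\ Y=h)=\rho^{-kn}\pi(n\mathbf 1)\,g_n(h)\longrightarrow c\,g(h)\in(0,\infty).$$
This proves Theorem 1, with
$$c_h=\pi(0)\,g(h)\prod_{m=0}^\infty\bigl(\rho^{-k}g_m(\mathbf 1)\bigr).\qquad\blacksquare$$

## 3. Proof of Theorem 2

Take $c$ and $g$ as above. Then $\sum_xg(x)=\mathbb E\tau_\infty<\infty$. Since $X^n$ and $X^\infty$ agree up to time $n$, (3) gives
$$\sum_{x\in S}|g_n(x)-g(x)|\le\mathbb E(\tau_n-n)^++\mathbb E(\tau_\infty-n)^+\le2\,\mathbb E(\tau_0-n)^+\longrightarrow0 .$$
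Together with (2) and $\rho^{-kn}\pi(n\mathbf 1)\to c$, this proves the first assertion. In particular, for every $A\subseteq S$,
$$\rho^{-kn}\,\mathbb P(L-n\mathbf 1\in A)\longrightarrow c\sum_{x\in A}g(x).$$

The sets $\{\min x=0\}$, $\{x_i=1\}$ and $\{\max x=1\}$ are contained in $S$ and meet $\mathbb Z_+^k$. They give the first three limits, after a shift of $n$ by one in the second and third cases.

For the fourth, take $A=\{\sigma(x)=j\}$ with $1\le j\le k$. By (6),
$$\rho^{-(kn+j)}\,\mathbb P(\sigma(L)=kn+j)\longrightarrow c\,\rho^{-j}s_j=c\,s_1/\rho .$$
This limit is positive and does not depend on $j$. $\blacksquare$

## 4. Stability and other tie-breaking rules

Like [8], we took the stability of the system as known. For completeness we prove it here, by the usual quadratic drift argument in the manner of Foster [3]. The same estimate extends Theorem 1 to other tie-breaking rules, an extension noted in the concluding remarks of [8].

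Suppose that, when $U$ is the set of shortest queues, an arrival chooses among them according to an arbitrary fixed distribution $q_U$ on $U$. Define $X^n$ and $\tau_n$ as before, with each arrival now carrying a uniform random variable that determines its choice.

**Proposition 3.** *For every such rule, $\sup_{0\le n\le\infty}\mathbb E\tau_n<\infty$. Consequently the system is positive recurrent and Theorem 1 holds.*

*Proof.* Let $V(x)=\sum_i(x_i^+)^2$. Whatever the floor, an arrival changes $V$ by at most $1+2\min_ix_i^+$, and a service at $i$ changes it by at most $1-2x_i^+$. Since $\lambda\min_ix_i^+\le\rho\sum_i\mu_ix_i^+$, the expected change of $V$ in one step from $x$ is at most
$$1-2(1-\rho)\sum_i\mu_ix_i^+ .$$
This is at most $1$ everywhere, and at most $-1$ outside the set
$$F=\Bigl\{x:(1-\rho)\sum_i\mu_ix_i^+<1\Bigr\}.$$
Let $K$ be the number of visits of $X^n$ to $F$ during $[0,\tau_n)$. Summing the drift up to time $\min(\tau_n,t)$ gives
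$$0\le\mathbb E\,V\bigl(X^n_{\min(\tau_n,t)}\bigr)\le-\mathbb E\min(\tau_n,t)+2\,\mathbb EK .$$
Hence $\mathbb E\tau_n\le2\,\mathbb EK$.

Choose an integer $b\ge1$ such that $x\le b\mathbf 1$ for all $x\in F$. A fixed run of $b$ services at each queue has probability $\delta=\prod_i\mu_i^b$ and leads from any state of $F$ into $\{y\le0\}$ in $kb$ steps. The strong Markov property at the $(jkb+1)$-th visit to $F$ gives
$$\mathbb P\bigl(K>(j+1)kb\bigr)\le(1-\delta)\,\mathbb P(K>jkb)\qquad(j\ge0).$$
Thus $\mathbb EK\le kb/\delta$, and $\mathbb E\tau_n\le2kb/\delta$ for all $n\le\infty$.

The case $n=0$ is positive recurrence. The case $n=\infty$ gives $\mathbb E\tau_\infty<\infty$. In Section 2 the particular tie-breaking rule was used only in Step 2, and Steps 3–5 used Step 2 only through this bound. So Theorem 1 holds for the present rule. $\blacksquare$
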